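\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathsf w}
\newcommand{\bb}{\mathsf b}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp total variation estimates for the first coordinates of uniform parking functions via persistence above a random wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

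\begin{document}
\maketitle

\begin{abstract}
Let $d_{n,k}$ be the total variation distance between the first $k$ coordinates of a uniform parking function of size $n$ and $k$ independent uniform variables. Kortchemski found the order of $d_{n,k}$ and its limit at the threshold $n/\log n$. We give an asymptotic equivalent of $d_{n,k}$, and we determine $1-d_{n,k}$ up to absolute constants, both for all $1\le k\le n$. For $k=\alpha n$ with $\alpha<1$ fixed, $1-d_{n,k}$ is of order $n^{-\gamma(\alpha)}/\sqrt{\log n}$. The exponent is defined by the fractional moments of the probability that a Brownian path stays above an independent one. It satisfies $\gamma(\alpha)\sim\alpha/(2\pi)$ at zero and $1-\gamma(\alpha)\sim3((1-\alpha)/4)^{1/3}$ at one.
\end{abstract}

\section{Introduction}

Suppose that we see $k$ coordinates of a random vector of length $n$, and must decide whether it is a uniform parking function or has independent uniform entries. The total error probability of the best test is one minus the total variation distance between the two possible laws. The aim of this paper is to estimate both the distance and the error sharply, for every sample size.

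Write $[n]=\{1,\ldots,n\}$. A vector in $[n]^n$ is a \emph{parking function} when, for each $j\in[n]$, at least $j$ of its entries are at most $j$. There are $(n+1)^{n-1}$ of them \cite{KW66}. Let $P_{n,k}$ be the law of the first $k$ entries of a uniform parking function, let $Q_{n,k}$ be uniform on $[n]^k$, and set
$$
 d_{n,k}=\TV(P_{n,k},Q_{n,k})=1-\sum_x\min\{P_{n,k}(x),Q_{n,k}(x)\}.
$$

Diaconis and Hicks \cite{DH17} showed that $d_{n,1}\to0$, and Bellin \cite{Bel23} that $d_{n,k}\to0$ for $k=o(\sqrt n)$. The best estimates so far are due to Kortchemski \cite[Theorems~1.1 and~1.2]{Kor26}. He proved that $d_{n,k}\asymp1\wedge\sqrt{k\log(k+1)/n}$ and that
\begin{equation}\label{eq:profile}
 d_{n,k}\longrightarrow2\Phi\bigl(\sqrt{\lambda/\pi}\bigr)-1
 \qquad\text{when }\frac{k\log n}n\to\lambda\in[0,\infty],
\end{equation}
where $\Phi$ is the standard normal distribution function. Above the threshold he obtained the one-sided bound $1-d_{n,k}\le\exp(-ck\log n/n)$. These results leave open the constant below the threshold and the size of $1-d_{n,k}$ above it.

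To state our main result, let $W$ and $B$ be independent stationary Ornstein--Uhlenbeck processes with covariance $e^{-|u-v|/2}$. For $\alpha\in[0,1]$ and $s\in(0,1]$, put
$$
 S=\sqrt\alpha\,W+\sqrt{1-\alpha}\,B,\qquad Z_T=\P(S\ge0\text{ on }[0,T]\mid W),
$$
$$
 \theta_\alpha(s)=-\lim_{T\to\infty}\frac1T\log\E[Z_T^s],\qquad
 \gamma(\alpha)=\sup_{0<s\le1}\bigl(2\theta_\alpha(s)-s\bigr).
$$
The limit exists by Lemma~\ref{lem:mult}.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1\le k\le n$. Put $\alpha=k/n$ and $\sigma=(1-\alpha)^{1/3}\vee(1/\log n)$. Then, with absolute implicit constants,
\begin{equation}\label{eq:main}
 1-d_{n,k}\asymp\frac{n^{-\gamma(\alpha)}}{\sqrt{1+\alpha\sigma\log n}}
 \left(1+\frac1{\sigma\log\frac2{1-\alpha}}\right).
\end{equation}
The last factor is read as $1$ when $k=n$.
\end{theorem}

In particular, if $k/n$ stays away from $1$, then $1-d_{n,k}\asymp n^{-\gamma(k/n)}(1+k\log n/n)^{-1/2}$. The next theorem replaces the order of magnitude of $d_{n,k}$ by an equivalent. Let $\tau_1,\tau_2,\ldots$ be independent Student variables with density $(2+x^2)^{-3/2}$, and let $A_k=\E|\tau_1+\cdots+\tau_k|$.

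\begin{theorem}\label{thm:equiv}
As $n\to\infty$, uniformly in $1\le k\le n$,
$$
 d_{n,k}=(1+o(1))\left(2\Phi\Bigl(\frac{A_k}{\sqrt{2n}}\Bigr)-1\right).
$$
Moreover $A_k\sim\sqrt{(2/\pi)k\log k}$ as $k\to\infty$, and $|d_{n,k}-A_k/\sqrt{\pi n}|\le Ck\log n/n$ whenever $k\log n\le n$.
\end{theorem}

Thus $d_{n,k}\sim\pi^{-1}\sqrt{2k\log k/n}$ for $1\ll k\ll n/\log n$. We can also compute the exponent of Theorem~\ref{thm:main} near both endpoints.

\begin{proposition}\label{prop:gamma}
The function $\gamma$ is continuous and nondecreasing, with $\gamma(0)=0$ and $\gamma(1)=1$. As $\alpha\downarrow0$ and $\eps\downarrow0$,
$$
 \gamma(\alpha)=\frac\alpha{2\pi}+O(\alpha^2),\qquad
 \gamma(1-\eps)=1-3\Bigl(\frac\eps4\Bigr)^{1/3}+O\bigl(\sqrt{\eps\log(1/\eps)}\bigr).
$$
\end{proposition}

Consequently \eqref{eq:main} is explicit at both ends of the range. For large $n$,
$$
 1-d_{n,k}\asymp
 \begin{cases}
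 n^{-k/(2\pi n)}\,(1+k\log n/n)^{-1/2}&\text{if }k\le n/\sqrt{\log n},\\[4pt]
 \dfrac{\log n}{n\log(n/(n-k+1))}&\text{if }n-k\le n/(\log n)^3.
 \end{cases}
$$
We do not have a closed formula for $\gamma$ inside $(0,1)$, and we do not identify a limiting constant in \eqref{eq:main}.

\paragraph{Main steps of the proof.}
The likelihood ratio is proportional to the conditional probability of parking given the observed cars. Its Gaussian analogue is $Z_{2\log n}$. Mallein and Mi\l o\'s \cite{MM15} found the almost sure decay of $Z_T$, and of its analogue for random walks, using association and log-concavity. We use the same two properties, but we need an atypical event and estimates up to constants. The exponent $\gamma$ is a Chernoff information \cite{Che52}, and the square root in \eqref{eq:main} is a correction of Bahadur--Rao type \cite{BR60}. We obtain it from the concavity of $\log Z_T$ in $W$, a property whose consequences for tails are exploited in \cite{PV18}.

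To return to parking functions we use the dyadic coupling of \cite{KMT75,BM89}, with weights at the endpoints in the spirit of \cite{CCHM86}. We show that its error stays tight on the rare event of survival. The last factor in \eqref{eq:main} is not Gaussian: it comes from hidden cars that prefer the very first places. Theorem~\ref{thm:equiv} is a shorter argument built on the decoupling estimate of \cite{Kor26}.

\paragraph{Notation.}
The letters $c,C$ stand for positive absolute constants whose values may vary, and $x\asymp y$ means $cy\le x\le Cy$. We always write $\eps=1-\alpha$ and $\beta=\sqrt{\alpha/\eps}$. For $b\in[0,1]$ and $x>0$ we set $\psi_b(x)=x\wedge x^b$, and $\psi_b(0)=0$.

\paragraph{AI use.} This paper was written by an AI model. Its proofs have not been formally verified.

\section{The Gaussian model}\label{sec:gauss}

By the arcsine law,
$$
 p_T\coloneqq\E[Z_T]=\tfrac1\pi\arcsin e^{-T/2}\in\bigl[\tfrac1\pi e^{-T/2},\tfrac12e^{-T/2}\bigr].
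$$
For $0<t<1$ let $u(t)=\log\frac t{1-t}$. Then $\w(t)=\sqrt{t(1-t)}\,W(u(t))$ and $\bb(t)=\sqrt{t(1-t)}\,B(u(t))$ are independent Brownian bridges.

We use two classical facts. First, increasing functions of a Gaussian vector with nonnegative covariances are positively correlated \cite{Pit82}. We call this \emph{association}; for independent variables it is Harris' inequality. Second, marginals of log-concave functions are log-concave \cite{Pre73}. Both facts apply to the path functionals below, by approximating time intervals with finite sets.

\subsection{Association and shifts}

Say that $\psi:[0,\infty)\to[0,\infty)$ is \emph{admissible with index} $a\in(0,1]$ if $\psi(0)=0$ and $x\mapsto\log\psi(e^x)$ is concave with slopes in $[a,1]$. The examples to keep in mind are $z^a$ and $\psi_a(z/p)$. Such a function is increasing and countably subadditive, and
\begin{equation}\label{eq:psi}
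 \lambda\psi(z)\le\psi(\lambda z)\le\lambda^a\psi(z)\qquad(0\le\lambda\le1).
\end{equation}
For a compact interval $J$, possibly empty, and continuous functions $h,g$, define
$$
 Z_{J,h}=\P(S+h\ge0\text{ on }J\mid W),\qquad\Psi(J,h)=\E[\psi(Z_{J,h})],\qquad
 \|g\|_J=\sum_{i\in\mathbb Z}\sup_{J\cap[i,i+1]}|g|.
$$

\begin{lemma}\label{lem:shift}
The following bounds hold for every $\alpha\in[0,1]$ and every admissible $\psi$.
\begin{enumerate}
\item[(i)] If $J\subset J'$, then $\Psi(J',0)\le\Psi(J,0)\le e^{C(1+|J'\setminus J|)}\Psi(J',0)$.
\item[(ii)] If $h\ge-1$ on $J$, then $\Psi(J,h+g)\le e^{C\|g\|_J}\Psi(J,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E,\mathcal E'$ be events increasing in $(W,B)$. Association in $B$, then \eqref{eq:psi}, then association in $W$ give
\begin{equation}\label{eq:assoc}
 \E\bigl[\psi(\P(\mathcal E\cap\mathcal E'\mid W))\bigr]\ge\P(\mathcal E')\,\E\bigl[\psi(\P(\mathcal E\mid W))\bigr].
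\end{equation}
The law of $S$ does not depend on $\alpha$. Covering $J'\setminus J$ by unit intervals therefore proves (i).

For (ii), let $\Theta(h)=\log\Psi(J,h)$. This function is nondecreasing. It is also concave, because $Z_{J,h}$, and hence $\psi(Z_{J,h})$, is log-concave in $(W,h)$. Choose continuous $e_i$ with $\one_{[i,i+1]}\le e_i\le\one_{[i-1,i+2]}$. Applying \eqref{eq:assoc} with $\mathcal E'=\{S\ge2\text{ on }[i-1,i+2]\}$ gives $\Theta(h-e_i)\ge\Theta(h)-C$. Let $c_i=\sup_{J\cap[i,i+1]}|g|$, so that $g\le\sum c_ie_i$ on $J$. Now $h$ is the barycentre of $h+\sum c_ie_i$, with weight $1$, and of the functions $h-e_i$, with weights $c_i$. Hence
$$
 (1+\|g\|_J)\Theta(h)\ge\Theta(h+g)+\|g\|_J(\Theta(h)-C).\qedhere
$$
\end{proof}

\subsection{The moment exponent}

\begin{lemma}\label{lem:mult}
For $\alpha\in[0,1]$ and $s\in(0,1]$, the limit $\theta_\alpha(s)$ exists. With $\kappa=1\wedge(s/\eps)$, for every $T\ge0$,
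$$
 c\kappa^{3/2}e^{-\theta_\alpha(s)T}\le\E[Z_T^s]\le e^{-\theta_\alpha(s)T}.
$$
\end{lemma}

\begin{proof}
Let $z(T)=\E[Z_T^s]$. Association gives $z(T+T')\ge z(T)z(T')$. By Fekete's lemma it is enough to prove $z(T+T')\le C\kappa^{-3/2}z(T)z(T')$.

For $u\ge0$ write $S(\pm u)=e^{-u/2}(S(0)+S_\pm(e^u-1))$, where $S_\pm=\sqrt\alpha\,W_\pm+\sqrt\eps\,B_\pm$. Here $W_\pm,B_\pm$ are independent Brownian motions, independent of $(W(0),B(0))$. Put
$$
 q_y(t)=\E\bigl[\P(y+S_+\ge0\text{ on }[0,t]\mid W_+)^s\bigr].
$$
Let $y\ge1$. By reflection, $1+S_+$ stays nonnegative on $[0,y^2]$ and ends above $y$ with probability at least $c/y$. Independence of increments and the inequality $x^s\ge x$ on $[0,1]$ give $q_1(t)\ge q_1(y^2+t)\ge(c/y)q_y(t)$. In the same way, $z(T)\ge\P(S(0)\ge1)\,q_1(e^T-1)$.

Next, for $y\ge0$,
$$
 \E\bigl[\P(S(0)\ge y\mid W(0))^s\bigr]\le\P(W(0)\ge y/2)+\P(\sqrt\eps B(0)\ge y/2)^s\le2e^{-\kappa y^2/8}.
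$$
Split survival on $[-T,T']$ according to the integer part of $S(0)$. Since $x^s$ is subadditive,
$$
 z(T+T')\le\sum_{y\ge1}2e^{-\kappa(y-1)^2/8}q_y(e^T-1)q_y(e^{T'}-1)\le C\kappa^{-3/2}z(T)z(T').\qedhere
$$
\end{proof}

Since $p_T\le\E[Z_T^s]\le p_T^s$, we have $0\le\gamma\le1$. Clearly $\theta_0(s)=s/2$ and $\theta_1(s)=1/2$, so $\gamma(0)=0$ and $\gamma(1)=1$.

\begin{lemma}\label{lem:nearone}
For $0<\eps\le1/2$ and $0<s\le1$,
$$
 0\le2\theta_\alpha(s)-1+(1+s\beta^2)^{-1/2}\le C\sqrt{\eps\log(1/\eps)}.
$$
\end{lemma}

\begin{proof}
Put $\zeta=(1+s\beta^2)^{-1/2}$ and let $q$ be a large integer. Let $g$ minimize $\int_0^1\dot g^2$ subject to $g(0)=g(1)=0$ and $\w+g\ge0$ on the grid $\{j/q\}$. Call the minimum $\Xi^2$. The function $g$ is linear between grid points.

The rescaled increments of $\w$ form a standard Gaussian vector in $\{x\in\R^q:\sum x_i=0\}$, and $\Xi$ is its distance to the cone of vectors with nonnegative partial sums. Equivalently, $\Xi$ is the norm of its projection on the polar cone $\{x_1\le\cdots\le x_q\}$. It is classical that $\Xi^2$ is then a chi-square variable with $N-1$ degrees of freedom, where $N$ is the number of cycles of a uniform permutation of $[q]$. (See \cite{GK20} for the intrinsic volumes of this cone and \cite{MT14} for the chi-square mixture.) Therefore
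\begin{equation}\label{eq:cycles}
 \E\bigl[e^{-s\beta^2\Xi^2/2}\bigr]=\E[\zeta^{N-1}]=\prod_{i=2}^q\frac{i-1+\zeta}i=q^{\zeta-1+o(1)}.
\end{equation}
Given $W$, survival on $[-\log q,\log q]$ forces the increments of $\bb$ into a convex set at distance $\beta\Xi$ from the origin. So $Z_{[-\log q,\log q],0}\le e^{-\beta^2\Xi^2/2}$, and \eqref{eq:cycles} proves the first inequality.

For the second we may take $\eps$ small. Let $y=2\sqrt{\log(1/\eps)}$, $\eta=y\sqrt\eps$ and $J=\{|u|\le\log q-\sqrt{\log q}\}$. Let $\mathcal G$ be the event that $\w$ stays within $2\sqrt{\log q/q}$ of its linear interpolation on the grid. It is independent of $\Xi$, and $\P(\mathcal G)\to1$. On $\mathcal G$, for large $q$, we have $\w+g\ge-\eta\sqrt{t(1-t)}$ whenever $u(t)\in J$. If also $|\bb-\beta g|\le y\sqrt{t(1-t)}$ there, then $S\ge-2\eta$ on $J$.

Shifting a symmetric set by $\beta g$ multiplies its Gaussian measure by at least $e^{-\beta^2\Xi^2/2}$, by the Cameron--Martin formula and Jensen's inequality. Symmetric convex sets are positively correlated \cite{Roy14}, and $\P(\sup_{[0,1]}|B|>y)\le Ce^{-y^2/4}=C\eps$. Hence, on $\mathcal G$,
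$$
 Z_{J,2\eta}\ge e^{-\beta^2\Xi^2/2}\,\P\bigl(\textstyle\sup_J|B|\le y\bigr)\ge e^{-\beta^2\Xi^2/2}q^{-C\eps}.
$$
Thus $\E[Z_{J,2\eta}^s]\ge q^{\zeta-1-C\eps+o(1)}$. Lemma~\ref{lem:shift}(ii) bounds the same expectation above by $q^{C\eta-2\theta_\alpha(s)+o(1)}$.
\end{proof}

For large $\beta$, the minimum of $s+(1+s\beta^2)^{-1/2}$ on $(0,1]$ is $3(4\beta^2)^{-1/3}-\beta^{-2}$. This gives
\begin{equation}\label{eq:nearone}
 \gamma(1-\eps)=1-3(\eps/4)^{1/3}+O\bigl(\sqrt{\eps\log(1/\eps)}\bigr)\quad(\eps\downarrow0),
\end{equation}
and in particular $1-\gamma(\alpha)\le C\eps^{1/3}$ for all $\alpha$.

\subsection{Fluctuations of the log likelihood}

In this subsection $0<\alpha<1$ and $T\ge1$. For $0<s\le1$ put
$$
 L=\frac{Z_T}{p_T},\qquad\Lambda(s)=\log\E[L^s],\qquad
 \nu(s)=\log\frac1{p_T}-\Lambda'(s)=\frac{\E[Z_T^s\log(1/Z_T)]}{\E[Z_T^s]}.
$$

\begin{lemma}\label{lem:var}
The following hold for $0<s\le1$.
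\begin{enumerate}
\item[(i)] $\Lambda''(s)\le2\beta^2\nu(s)$ and $\Lambda''(s)\le C(1+\nu(s))/s$.
\item[(ii)] If $\nu(s)\ge\kappa T$ with $\kappa>0$, then $\Lambda''(s)\ge c_\kappa\beta^2T/(1+s\beta^2)$, where $c_\kappa>0$ depends only on $\kappa$.
\item[(iii)] There is $v_T$, depending only on $T$, such that $\Lambda''(s)=e^{O(\alpha)}\alpha v_T$ uniformly for $\alpha\le1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Impose $S\ge0$ only on a finite subset of $[0,T]$, with covariance matrix $\Sigma$. As this set increases to a dense one, $\Lambda''(s)$ and $\nu(s)$ converge by bounded convergence. So it suffices to treat finite sets, taking a limit point for $v_T$.

Let $w,b$ be independent standard Gaussian vectors, let $\mathcal C$ be the convex cone $\{x:\Sigma^{1/2}x\ge0\}$, and put
$$
 f(w)=\log\P(\sqrt\alpha\,w+\sqrt\eps\,b\in\mathcal C\mid w).
$$
The function $f$ is concave and nonpositive. Its gradient is $\beta$ times the conditional mean of $b$ given $w$ and survival, and $\nabla^2f$ is $\beta^2$ times the conditional covariance minus $\beta^2\mathrm{Id}$. Hence
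\begin{equation}\label{eq:hess}
 -\beta^2\mathrm{Id}\le\nabla^2f\le0,\qquad|\nabla f|^2\le-2\beta^2f,\qquad w+\beta^{-2}\nabla f(w)\in\mathcal C.
\end{equation}
The middle bound follows from the first and $f(w+\beta^{-2}\nabla f)\le0$. The last holds because $\mathcal C$ contains the conditional mean of $\sqrt\alpha\,w+\sqrt\eps\,b$. Higher derivatives of $f$ are cumulants of a log-concave law with bounded covariance. They are bounded, which justifies the integrations by parts below.

Let $\E_s$ refer to the density proportional to $e^{sf(w)-|w|^2/2}$, and set $\mathsf I=\E_s|\nabla f|^2$. Then $\Lambda''(s)=\Var_sf$ and $\nu(s)=-\E_sf$. The Brascamp--Lieb inequality \cite{BL76} states that, for smooth $F$,
\begin{equation}\label{eq:BL}
 \Var_sF\le\E_s\bigl\langle(\mathrm{Id}-s\nabla^2f)^{-1}\nabla F,\nabla F\bigr\rangle\le\E_s|\nabla F|^2.
\end{equation}

\smallskip\noindent\emph{Proof of (i).}
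The first bound follows from \eqref{eq:hess} and \eqref{eq:BL}. For the second, $\omega=-\Phi^{-1}(e^f)$ is convex by Ehrhard's inequality \cite{Ehr83}. Write $f=-\varphi(\omega)$ with $\varphi(x)=-\log\Phi(-x)$. Then $-\nabla^2f\ge(\varphi''/\varphi'^2)(\omega)\,\nabla f\nabla f^{\mathsf T}$. The standard asymptotics of the Gaussian tail give $\varphi'^2/\varphi''\le C(1+\varphi)$ on $\R$. So for $F=f$, the middle integrand in \eqref{eq:BL} is at most $C(1-f)/s$.

\smallskip\noindent\emph{Proof of (ii).}
The function $(x,t)\mapsto\P(x+\sqrt t\,b\in\mathcal C)$ solves the heat equation. Since $\mathcal C$ is a cone, it is also invariant under $(x,t)\mapsto(\lambda x,\lambda^2t)$. Together these facts give $\Delta f+|\nabla f|^2+\beta^2\,w\cdot\nabla f=0$. Integration by parts gives $\E_s[w\cdot\nabla f]=\E_s\Delta f+s\mathsf I$. Therefore
\begin{equation}\label{eq:HS}
 \E_s\|\nabla^2f\|_{\mathrm{HS}}^2\le\beta^2\,\E_s[-\Delta f]=\alpha(1+s\beta^2)\,\mathsf I.
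\end{equation}
Let $\mathsf L=\Delta+(s\nabla f-w)\cdot\nabla$. By Bochner's identity and \eqref{eq:HS},
$$
 \E_s(\mathsf Lf)^2=\E_s\bigl[\|\nabla^2f\|_{\mathrm{HS}}^2+\langle(\mathrm{Id}-s\nabla^2f)\nabla f,\nabla f\rangle\bigr]\le(1+\alpha)(1+s\beta^2)\,\mathsf I.
$$
Since $\mathsf I=-\Cov_s(f,\mathsf Lf)$, the Cauchy--Schwarz inequality and \eqref{eq:BL} yield
\begin{equation}\label{eq:CR}
 \frac{\mathsf I}{(1+\alpha)(1+s\beta^2)}\le\Lambda''(s)\le\mathsf I.
\end{equation}

It remains to bound $\mathsf I$ below. Let $\mathbf e=\Sigma^{-1/2}\one$. Then $|\mathbf e|^2\le1+T/4$, the squared Cameron--Martin norm of the constant $1$ on $[0,T]$. By association we can choose $y=y(\kappa)$ with $\P(B\ge-y\text{ on }[0,T])\ge e^{-\kappa T/2}$ for all $T\ge1$. Put $v=\beta^{-2}\nabla f(w)+\beta^{-1}y\mathbf e$. By \eqref{eq:hess}, $\sqrt\alpha(w+v)+\sqrt\eps\,b\in\mathcal C$ as soon as $b+y\mathbf e\in\mathcal C$. Hence, by concavity,
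$$
 -\kappa T/2\le f(w+v)\le f(w)+\beta^{-2}|\nabla f|^2+\beta^{-1}y|\mathbf e||\nabla f|.
$$
Taking $\E_s$ gives $\kappa T/2\le\mathsf I/\beta^2+2y\sqrt{T\mathsf I/\beta^2}$. So $\mathsf I\ge c_\kappa\beta^2T$.

\smallskip\noindent\emph{Proof of (iii).}
Let $m_s=\E_s\nabla f$. Applying \eqref{eq:BL} to the coordinates of $\nabla f$ and using \eqref{eq:HS}, we get $0\le\mathsf I-|m_s|^2\le\beta^2\mathsf I$. By \eqref{eq:CR}, $\Lambda''(s)=e^{O(\alpha)}|m_s|^2$. Moreover
$$
 |\partial_sm_s|=|\Cov_s(f,\nabla f)|\le\beta^2\sqrt{\Lambda''(s)}\le C\alpha|m_s|,
$$
so $|m_s|=e^{O(\alpha)}|m_1|$. Finally $m_1=\E_1w=\sqrt\alpha\,\E[b\mid b\in\mathcal C]$, and the last expectation does not involve $\alpha$.
\end{proof}

We can now estimate the Gaussian analogue of $1-d_{n,k}=\E[\psi_0(\mathrm dP_{n,k}/\mathrm dQ_{n,k})]$, with some room on both sides.

\begin{proposition}\label{prop:gauss}
Put $\sigma_T=\eps^{1/3}\vee T^{-1}$ and $H_T=e^{-\gamma(\alpha)T/2}(1+\alpha\sigma_TT)^{-1/2}$. There is an absolute constant $a_0\in(0,1/2]$ such that, for all $0<\alpha<1$ and $T\ge1$,
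$$
 \E\bigl[\psi_{a_0\sigma_T}(e^{1/\sigma_T}L)\bigr]\le CH_T,\qquad
 \E\bigl[\psi_0(e^{-a_0/\sigma_T}L)\bigr]\ge cH_T.
$$
\end{proposition}

\begin{proof}
The function $\Lambda$ is strictly convex and $\Lambda(0+)=\Lambda(1)=0$. Let $s_*$ be its minimizer, so that $\nu(s_*)=\log(1/p_T)\asymp T$. We distinguish three cases, according to a small constant $\eps_0\le1/2$ and a large constant $C_1$. Both are fixed by the needs of Case~1.

\smallskip\noindent\emph{Case 1: $\eps<\eps_0$ and $\eps^{1/3}T\ge C_1$.}
Here $\sigma_T=\eps^{1/3}$. By Lemmas~\ref{lem:mult} and~\ref{lem:nearone}, for $v\in\{1/9,1,3\}$,
$$
 \frac{2\Lambda(v\sigma_T)+T}{\sigma_TT}=v+v^{-1/2}+o(1)\qquad\text{as }\eps_0\to0,\ C_1\to\infty.
$$
Convexity gives $\sigma_T/9\le s_*\le3\sigma_T\le1/2$. Lemma~\ref{lem:var} then gives $\Lambda''(s_*)\asymp T/s_*$.

\smallskip\noindent\emph{Case 2: $\eps\ge\eps_0$.}
Here $\sigma_T\asymp1$ and $\beta^2\asymp\alpha$. Since $|\nu'|=\Lambda''\le2\beta^2\nu$, we have $\nu\asymp T$ on $(0,1]$. By Lemma~\ref{lem:var}, $\Lambda''\asymp\alpha T$ on $(0,1]$. Thus $-\Lambda(s_*)\asymp\alpha Ts_*^2\asymp\alpha T(1-s_*)^2$, and so $s_*\asymp1-s_*\asymp1$.

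\smallskip\noindent\emph{Conclusion in Cases 1 and 2.}
Put $\varsigma^2=\Lambda''(s_*)+s_*^{-2}$. In both cases, using Lemma~\ref{lem:mult} for the last relation,
\begin{equation}\label{eq:saddle}
 s_*\asymp\sigma_T,\quad1-s_*\asymp1,\quad s_*^2\varsigma^2\asymp1+\alpha\sigma_TT,\quad\Lambda(s_*)=-\gamma(\alpha)T/2+O(1).
\end{equation}
Since $\log L$ is concave in $W$, the function $G(x)=\P(\log L\ge x)$ is log-concave. We have $s\int e^{sx}G(x)\,dx=e^{\Lambda(s)}$. Hence $s_*e^{s_*x-\Lambda(s_*)}G(x)$ is a log-concave probability density with mean $-1/s_*$ and variance $\varsigma^2$. Any such density is at most $1/\varsigma$ everywhere, and at least $c/\varsigma$ within $\varsigma/9$ of its mean \cite[Section~5]{LV07}. Therefore
\begin{equation}\label{eq:G}
 G(x)\le CH_Te^{-s_*x}\quad(x\in\R),\qquad G(x)\ge cH_Te^{-s_*x}\quad(|x+1/s_*|\le\varsigma/9).
\end{equation}
Choose $a_0$ so that $b\coloneqq a_0\sigma_T\le s_*/2$. Then
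$$
 \E[\psi_b(e^{1/\sigma_T}L)]=\int_{-\infty}^0e^xG(x-1/\sigma_T)\,dx+b\int_0^\infty e^{bx}G(x-1/\sigma_T)\,dx\le CH_T.
$$
In Case~1, \eqref{eq:G} applies at $x=1/\sigma_T$ if $C_1$ is large, and $\E[\psi_0(e^{-a_0/\sigma_T}L)]\ge G(1/\sigma_T)\ge cH_T$. In Case~2 the same expectation is at least $cG(-1/s_*)\ge cH_T$.

\smallskip\noindent\emph{Case 3: $\eps<\eps_0$ and $\eps^{1/3}T<C_1$.}
Now $\sigma_TT\asymp1$, and $H_T\asymp p_T$ by \eqref{eq:nearone}. Since $e^{-a_0/\sigma_T}\ge e^{-T/2}\ge p_T$, we have $\psi_0(e^{-a_0/\sigma_T}L)\ge Z_T$, which gives the lower bound. The variable $X=e^{1/\sigma_T}L$ is at most $e^{CT}Z_T$. So $\psi_{a_0\sigma_T}(X)\le C\psi_0(X)\le CX^{1/T}\le CZ_T^{1/T}$. By Lemmas~\ref{lem:mult} and~\ref{lem:nearone},
$$
 \E[Z_T^{1/T}]\le\exp\bigl(-T/2+T^{3/2}/(2\beta)\bigr)\le Cp_T.\qedhere
$$
\end{proof}

\section{Approximation by the Gaussian model}\label{sec:approx}

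Let $n$ be larger than an absolute constant, let $1\le k<n$, and let $\alpha,\sigma$ be as in Theorem~\ref{thm:main}. Define
$$
 a=\frac{a_0\sigma}4,\qquad r=1+\Bigl\lfloor\frac{a_0}{2\sigma\log(2/\eps)}\Bigr\rfloor,\qquad\ell=\Bigl\lfloor\frac{\eps^{-4/5}}{10}\Bigr\rfloor.
$$
Then $\ell\le n/10$, and
\begin{equation}\label{eq:param}
 a\ge c\eps^{1/3},\qquad ar\log(2/\eps)\ge c,\qquad r-1\le\min\{\eps^{-1/3},\log n,n-k\}.
\end{equation}
For the bound by $n-k$, note that $r=1$ when $n-k\le\sqrt n$.

Let $V_1,\ldots,V_n$ be independent and uniform on $(0,1)$. We call the first $k$ points \emph{observed} and the others \emph{hidden}. Let $N(t)$ and $N'(t)$ count the observed and hidden points in $[0,t]$. The vector $(\lceil nV_i\rceil)_i$ is a parking function exactly on the event
$$
 \mathcal A=\{N(t)+N'(t)\ge nt-1\text{ for all }t\}=\{(N+N')(j/n)\ge j\text{ for all }j\in[n]\}.
$$
Put $\mathcal Z=\P(\mathcal A\mid N)$.

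\begin{proposition}\label{prop:compare}
Let $T=2\log(n/r)$. For every admissible $\psi$ with index $a$,
$$
 c\,\E\bigl[\psi(\eps^{2(r-1)}Z_T)\bigr]\le\E[\psi(\mathcal Z)]\le C\,\E[\psi(Z_T)].
$$
\end{proposition}

\subsection{A weighted coupling}

For a dyadic interval $I\subset[0,1]$, let $\phi_I(t)=\operatorname{dist}(t,\R\setminus I)/|I|$. Expand
$$
 \w=\sum_I\xi_I\sqrt{|I|}\,\phi_I,\qquad\bb=\sum_I\xi'_I\sqrt{|I|}\,\phi_I,
$$
where the coefficients are independent standard Gaussians. We build $N$ from $W$ by the dyadic scheme of \cite{KMT75}. Start with $N_{[0,1]}=k$ points. If $I$ holds $N_I$ points, give its left half the $\Phi(\xi_I)$-quantile of $\mathrm{Bin}(N_I,1/2)$, and give its right half the rest. Let $D_I$ be the left count minus the right count. Tusn\'ady's inequality \cite{BM89,CP04} states that
\begin{equation}\label{eq:tusnady}
 |D_I-\sqrt{N_I}\,\xi_I|\le2+\xi_I^2/4.
\end{equation}
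Build $N'$ from $B$ in the same way. Then $(N,N')$ has the correct law and $\mathcal Z=\P(\mathcal A\mid W)$.

Near the endpoints we replace the hidden count by a deterministic one. Let $N^\circ(t)$ equal $0$ for $t<\ell/n$, equal $N'(t)$ on $[\ell/n,1-\ell/n]$, and equal $n-k$ for $t>1-\ell/n$. Set
$$
 R(t)=N(t)+N^\circ(t)-nt+1,\qquad x=x(t)=n\min\{t,1-t\}.
$$
Note that $\frac12ne^{-|u(t)|}\le x\le ne^{-|u(t)|}$. For the dyadic intervals with $\max_Ix\ge1$, define
$$
 \rho_I=\bigl(\max_Ix\bigr)\Bigl(1\vee\frac1{n|I|}\Bigr),\qquad
 K=\sup_I\rho_I^{-\delta}\max\{|\xi_I|,\sqrt a\,|\xi'_I|\},\qquad\delta=\frac1{50}.
$$
An interval with $\rho_I\le z$ lies in $\{x\le z\}$ and has length at least $1/(nz)$. There are thus at most $4z^2$ of them. In particular $K<\infty$ almost surely.

\begin{lemma}\label{lem:coupling}
Let $m\ge1$. On $\{K\le m\}$, for every $t$ with $x\ge1$,
$$
 \bigl|R(t)-\sqrt{nt(1-t)}\,S(u(t))\bigr|\le Cm^2x^{7/15}.
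$$
\end{lemma}

\begin{proof}
Let $I_0\supset I_1\supset\cdots$ be dyadic intervals containing $t$, with $|I_j|=2^{-j}$. Put $y_j=n2^{-j}$, and let $j_1$ be the first index with $y_{j_1}\le1$. We have
\begin{equation}\label{eq:branch}
 1+|\xi_{I_j}|\le2m(x+y_j)^\delta(1\vee y_j^{-1})^\delta,\qquad\phi_{I_j}(t)\le1\wedge(x/y_j).
\end{equation}
By \eqref{eq:tusnady}, $|\sqrt{N_{I_{j+1}}}-\sqrt{N_{I_j}/2}|\le C(1+|\xi_{I_j}|)$. So $E_j=|\sqrt{N_{I_j}}-\sqrt{k2^{-j}}|$ satisfies $E_0=0$ and $E_{j+1}\le E_j/\sqrt2+Cm(x+y_j)^\delta$ for $j<j_1$. As $\delta<1/2$, it follows that $E_j\le Cm(x+y_j)^\delta$ for $j\le j_1$. Using \eqref{eq:tusnady} again,
$$
 |D_{I_j}-\sqrt{k2^{-j}}\,\xi_{I_j}|\le Cm^2(x+y_j)^{2\delta}\quad(j<j_1),\qquad N_{I_{j_1}}\le Cm^2x^{2\delta}.
$$
The sum $\sum_{j<j_1}D_{I_j}\phi_{I_j}(t)$ is the linear interpolation of $N(t)-kt$ at level $j_1$, so it differs from $N(t)-kt$ by at most $N_{I_{j_1}}$. By \eqref{eq:branch}, the levels $j\ge j_1$ contribute at most $Cmx^\delta$ to $\sqrt k\,\w(t)$. Summing over $j$ gives
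$$
 |N(t)-kt-\sqrt k\,\w(t)|\le Cm^2x^{2\delta}(1+\log x)\le Cm^2x^{1/20}.
$$

The same argument applies to $N'$ and $\bb$, with $m/\sqrt a$ in place of $m$. If $x\ge\ell$, then $N^\circ(t)=N'(t)$ and $x\ge\eps^{-4/5}/20$. Thus $1/a\le Cx^{5/12}$, and the hidden points contribute an error of at most $Cm^2x^{5/12+1/20}=Cm^2x^{7/15}$.

If $x<\ell$, then $|N^\circ(t)-\eps nt|=\eps x\le1$. The analogue of \eqref{eq:branch} for $\xi'$ gives $\sqrt{\eps n}\,|\bb(t)|\le Cm\sqrt{\eps/a}\,x^{1/2+\delta}$. Here $\sqrt{\eps/a}\le C\eps^{1/3}\le Cx^{-5/12}$, which completes the proof.
\end{proof}

The next lemma says that $K$ keeps a Gaussian tail on the event of survival.

\begin{lemma}\label{lem:tail}
Let $\psi$ be admissible with index $a$, and let $h\ge-1$ on $J$. For every $m\ge0$,
$$
 \E\bigl[\psi\bigl(\P(S+h\ge0\text{ on }J,\ K>m\mid W)\bigr)\bigr]\le Ce^{-m^2/4}\Psi(J,h).
$$
\end{lemma}

\begin{proof}
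We may assume $m\ge1$. Adding $z$ to $\xi_I$ adds $z\tilde\phi_I$ to $W$, where $\tilde\phi_I(u(t))=\sqrt{|I|}\,\phi_I(t)/\sqrt{t(1-t)}$. We have
$$
 \tilde\phi_I(u)\le C\min\bigl\{|I|e^{|u|},\,|I|^{-1}e^{-|u|}\bigr\}^{1/2},\qquad\text{so}\qquad\|\tilde\phi_I\|_J\le C.
$$
For $z>0$, use $\one_{\{\xi>z\}}\le e^{-z^2/2}e^{z\xi-z^2/2}$, a Gaussian shift and Lemma~\ref{lem:shift}(ii) to get
$$
 \E\bigl[\psi(Z_{J,h})\one_{\{\pm\xi_I>z\}}\bigr]\le e^{-z^2/2}\Psi(J,h\pm z\sqrt\alpha\,\tilde\phi_I)\le e^{-z^2/2+Cz}\Psi(J,h).
$$
Similarly, $\P(S+h\ge0\text{ on }J,\ \pm\xi'_I>z/\sqrt a\mid W)\le e^{-z^2/(2a)}Z_{J,h\pm z\sqrt{\eps/a}\,\tilde\phi_I}$. By \eqref{eq:psi} and $\eps\le Ca$, the expectation of $\psi$ of this probability is also at most $e^{-z^2/2+Cz}\Psi(J,h)$. Take $z=m\rho_I^\delta$ and sum over $I$, using the subadditivity of $\psi$. Since at most $4z^2$ intervals have $\rho_I\le z$, we have $\sum_I\exp(-m^2\rho_I^{2\delta}/2+Cm\rho_I^\delta)\le Ce^{-m^2/4}$.
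\end{proof}

\subsection{Comparison of the survival probabilities}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
For $1\le r'\le r$, consider the interval $J=[-\log n+2\log r',\log n]$, and let $D(u)$ be the distance from $u\in J$ to its boundary. For $u=u(t)\in J$ we have $x\ge e^{D(u)}/2$, and $x\ge r'^2e^{D(u)}/2$ if $u\le0$. By Lemma~\ref{lem:coupling}, on $\{K\le m\}$,
\begin{equation}\label{eq:close}
 \Bigl|\frac{R(t)}{\sqrt{nt(1-t)}}-S(u)\Bigr|\le C_0m^2e^{-D(u)/30}\qquad\text{whenever }D(u)\ge1,
\end{equation}
with an absolute $C_0\ge2$. For $M\ge2$, let $J_M=\{u\in J:D(u)\ge30\log M\}$ and $h_M=Me^{-D/30}$. Then $0\le h_M\le1$ on $J_M$ and $\|h_M\|_{J_M}\le C$. Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:JM}
 \Psi(J_M,h_M)\le M^C\Psi(J,0),\qquad\Psi(J_M,-h_M)\ge c\Psi(J,0).
\end{equation}

\smallskip\noindent\emph{Upper bound.}
Take $r'=r$, so that $\Psi(J,0)=\E[\psi(Z_T)]$. For an integer $y\ge0$, let
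$$
 \mathcal A_y=\{R(t)\ge-y\one_{\{t\le1-\ell/n\}}\text{ for all }t\}.
$$
Suppose that $\mathcal A$ holds and that exactly $y$ hidden points lie in $[0,\ell/n]$. Then $\mathcal A_y$ holds wherever these $y$ points are moved. A union bound over their labels gives
$$
 \P(\mathcal A,\ N'(\ell/n)=y\mid W)\le\binom{n-k}y\Bigl(\frac\ell n\Bigr)^y\P(\mathcal A_y\mid W)\le(\eps\ell)^y\,\P(\mathcal A_y\mid W).
$$
Now $\eps\ell\le\min\{1/2,(\eps/2)^{1/5}\}$, and $\mathcal A_y$ increases with $y$. Grouping the values of $y$ in blocks of length $r$, we get $\mathcal Z\le2\sum_{i\ge1}(\eps/2)^{(i-1)r/5}\P(\mathcal A_{ir}\mid W)$. By \eqref{eq:psi} and \eqref{eq:param},
\begin{equation}\label{eq:blocks}
 \E[\psi(\mathcal Z)]\le2\sum_{i\ge1}e^{-c(i-1)}\,\E\bigl[\psi(\P(\mathcal A_{ir}\mid W))\bigr].
\end{equation}
If $D(u)\ge1$ and $t\le1-\ell/n$, then $r/\sqrt{nt(1-t)}\le Ce^{-D(u)/30}$. For $u\le0$ this follows from $x\ge r^2e^{D(u)}/2$. For $u\ge0$ it follows from $x\ge\ell\vee1$, which gives $r\le Cx^{5/12}$. By \eqref{eq:close}, on $\mathcal A_{ir}\cap\{K\le m\}$ we thus have $S+h_M\ge0$ on $J_M$, with $M=C(m^2+i)$. Splitting according to $m-1<K\le m$, Lemma~\ref{lem:tail} and \eqref{eq:JM} give
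$$
 \E\bigl[\psi(\P(\mathcal A_{ir}\mid W))\bigr]\le C\sum_{m\ge1}e^{-(m-1)^2/4}(m^2+i)^C\,\Psi(J,0)\le(2i)^{C}\Psi(J,0).
$$
Inserting this into \eqref{eq:blocks} proves the upper bound.

\smallskip\noindent\emph{Lower bound.}
Fix $m\ge1$ so that the factor $Ce^{-m^2/4}$ in Lemma~\ref{lem:tail} is at most $1/2$. Put $M=\lceil C_0m^2\rceil$ and $j_0=M^{30}$, which are absolute constants, and take $r'=1\vee(r/(10\sqrt{j_0}))$. Let
$$
 \mathcal B=\{R(t)\ge0\text{ whenever }u(t)\in J_M\}.
$$
By \eqref{eq:close}, $\{S-h_M\ge0\text{ on }J_M\}\subset\mathcal B\cup\{K>m\}$. Set $y=r-1$ and $\tilde\psi(z)=\psi(\eps^{2y}z)$, which is admissible with index $a$. Subadditivity, Lemma~\ref{lem:tail}, \eqref{eq:JM} and Lemma~\ref{lem:shift}(i) give
\begin{equation}\label{eq:bulk}
 \E\bigl[\tilde\psi(\P(\mathcal B\mid N))\bigr]\ge\tfrac12\E\bigl[\tilde\psi(Z_{J_M,-h_M})\bigr]\ge c\,\E[\tilde\psi(Z_T)].
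\end{equation}

If $u(t)\notin J_M$, then $nt\le j_0\vee(r^2/100)$ or $n(1-t)\le j_0$. To cover these times, consider the following events.
\begin{itemize}
\item $\mathcal E_1$: at least $j_0$ points lie in $[0,1/n]$, and none lies in $(1-j_0/n,1]$.
\item $\mathcal E_2$: no hidden point lies in $(1-\ell/n,1]$.
\item $\mathcal E_3$: $N(j/n)\ge j-y$ for every $1\le j\le r^2/100$.
\item $\mathcal E_4$: at least $y$ hidden points lie in $[0,1/n]$.
\end{itemize}
On $\mathcal E_2$ we have $N'\ge N^\circ$. Hence $\mathcal B\cap\mathcal E_1\cap\cdots\cap\mathcal E_4\subset\mathcal A$. All five events are decreasing in each $V_i$.

Clearly $\P(\mathcal E_1)\ge c$ and $\P(\mathcal E_2)\ge1-\eps\ell\ge1/2$. The event $\mathcal E_3$ is certain unless $r\ge10$. In that case $\eps r^2/100\le1$, so $\mathcal E_3$ holds if $|N(t)-kt|\le4r/5$ for all $t\le r^2/(100n)$. Doob's inequality for the martingale $(N(t)-kt)/(1-t)$, whose variance is $kt/(1-t)\le r^2/50$, gives $\P(\mathcal E_3)\ge1/2$. Finally, $\mathcal E_4$ is independent of $N$, and \eqref{eq:param} gives
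$$
 \P(\mathcal E_4)\ge\binom{n-k}yn^{-y}(1-1/n)^n\ge\tfrac14\eps^{2y}.
$$
Let $\mathcal E=\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3$. Harris' inequality gives $\P(\mathcal E)\ge c$ and, applied to the hidden points, $\mathcal Z\ge\frac14\P(\mathcal E\mid N)\,\eps^{2y}\,\P(\mathcal B\mid N)$. By \eqref{eq:psi} and Harris' inequality for the observed points,
$$
 \E[\psi(\mathcal Z)]\ge\tfrac14\P(\mathcal E)\,\E\bigl[\tilde\psi(\P(\mathcal B\mid N))\bigr].
$$
The lower bound now follows from \eqref{eq:bulk}.
\end{proof}

\section{Total variation estimates}

\subsection{The error probability and its exponent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathsf p_n=(n+1)^{n-1}/n^n\asymp1/n$ be the probability of parking. By Bayes' formula, the likelihood ratio of $P_{n,k}$ with respect to $Q_{n,k}$ is $\mathcal L=\mathcal Z/\mathsf p_n$. Thus $1-d_{n,k}=\E[\psi_0(\mathcal L)]\ge\mathsf p_n$, with equality when $k=n$. This settles the case $k=n$ and the case of bounded $n$.

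Otherwise we use the notation of Section~\ref{sec:approx}, with $T=2\log(n/r)$. We have $\log n\le T\le2\log n$, so $\sigma/2\le\sigma_T\le\sigma$. Also $Z_T/\mathsf p_n\asymp rL$. The definitions of $a$ and $r$ give
$$
 2a\le a_0\sigma_T,\qquad r\le2e^{1/\sigma_T},\qquad\eps^{2(r-1)}\ge e^{-a_0/\sigma_T}.
$$
Apply Proposition~\ref{prop:compare} to $\psi_{2a}(\cdot/\mathsf p_n)$ and to $\psi_a(\cdot/\mathsf p_n)$. By Proposition~\ref{prop:gauss},
$$
 \E[\psi_{2a}(\mathcal L)]\le CH_T,\qquad\E[\psi_a(\mathcal L)]\ge cH_T.
$$
Now $\psi_0\le\psi_{2a}$ and $\psi_a^2=\psi_0\psi_{2a}$. The Cauchy--Schwarz inequality therefore gives $\E[\psi_0(\mathcal L)]\asymp H_T$.

By \eqref{eq:nearone} and \eqref{eq:param}, $(1-\gamma(\alpha))\log r\le C$. Hence
$$
 H_T=\frac{(n/r)^{-\gamma(\alpha)}}{\sqrt{1+\alpha\sigma_TT}}\asymp\frac{r\,n^{-\gamma(\alpha)}}{\sqrt{1+\alpha\sigma\log n}}.
$$
Since $r$ is comparable to the last factor in \eqref{eq:main}, the theorem follows.
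\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
The endpoint values and the expansion at $1$ were obtained in Section~\ref{sec:gauss}. For $\alpha'<\alpha$, write $W=\sqrt{\alpha'/\alpha}\,W'+\sqrt{1-\alpha'/\alpha}\,W''$ with $W',W''$ independent copies of $W$. Then $\E[Z_T\mid W']$ has the law of $Z_T$ at parameter $\alpha'$. By Jensen's inequality, $\theta_\alpha(s)$ and $\gamma(\alpha)$ are nondecreasing in $\alpha$.

Fix $\eta>0$. Since $\min_{[0,T]}S\ne0$ almost surely, $\E[Z_T^s]$ is continuous in $(\alpha,s)\in[0,1]\times[\eta,1]$. By Lemma~\ref{lem:mult}, $\theta_\alpha(s)$ is a uniform limit of continuous functions on this set. As $\theta_\alpha$ is nondecreasing in $s$, restricting the supremum that defines $\gamma$ to $s\ge\eta$ changes it by at most $\eta$. So $\gamma$ is continuous.

For $\alpha\le1/4$, Lemma~\ref{lem:var}(iii) and $\Lambda(0+)=\Lambda(1)=0$ give $-\Lambda(s_*)=e^{O(\alpha)}\alpha v_T/8$. Compare this with \eqref{eq:saddle}, and let $v$ be a limit point of $v_T/(4T)$. We obtain $\gamma(\alpha)=e^{O(\alpha)}v\alpha$. To identify $v$, take $k\sim\lambda n/\log n$ in Theorem~\ref{thm:main} and use \eqref{eq:profile}. This gives
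$$
 2\Phi\bigl(-\sqrt{\lambda/\pi}\bigr)\asymp e^{-v\lambda}(1+\lambda)^{-1/2}
$$
uniformly in $\lambda>0$. Letting $\lambda\to\infty$ shows that $v=1/(2\pi)$.
\end{proof}

\subsection{The asymptotic equivalent}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $\mu_n=P_{n,1}$ and $g_n(j)=n\mu_n(j)-1$. From \cite[Proposition~1.3 and Lemma~2.1]{Kor26} we take
\begin{equation}\label{eq:inputs}
 \TV(P_{n,k},\mu_n^{\otimes k})\le\frac kn\sqrt{\log n},\qquad v\coloneqq\frac1n\sum_{j=1}^ng_n(j)^2\le\frac{C\log n}n.
\end{equation}
We also use the formula $g_n(j)-g_n(j+1)=q_jq_{n+1-j}/q_{n+1}$, where $q_i=e^{-i}i^{i-1}/i!$. It follows from \cite[Corollary~1]{DH17}; see the proof of \cite[Lemma~2.1]{Kor26}. Define
$$
 \chi(t)=\sqrt{\frac2{\pi n}}\,\frac{1-2t}{\sqrt{t(1-t)}},\qquad e(t)=g_n(\lceil nt\rceil)-\chi(t).
$$
Put $t_j=(j-\frac12)/n$ and $\bar\jmath=j\wedge(n+1-j)$. We have $-\chi'(t)/n=(2\pi)^{-1/2}(nt(1-t))^{-3/2}$. So Stirling's formula gives $e(t_j)-e(t_{j+1})=O(\bar\jmath^{\,-5/2})$. Summing from the middle, $e(t_j)=c_n+O(\bar\jmath^{\,-3/2})$ for some $c_n$. The integral of $|\chi-\chi(t_j)|$ over $((j-1)/n,j/n)$ is $O(\bar\jmath^{\,-3/2}/n)$. Therefore $\int_0^1|e-c_n|=O(1/n)$. Since $\int_0^1e=0$, we conclude that $\int_0^1|e|=O(1/n)$.

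Suppose that $k\log n\le n$, and let $G_i=g_n(\lceil nV_i\rceil)$ for $1\le i\le k$. These variables are independent and centred, with variance $v$. By orthogonality,
$$
 \E\Bigl[\Bigl(\prod_i(1+G_i)-1-\sum_iG_i\Bigr)^2\Bigr]=(1+v)^k-1-kv\le C(kv)^2.
$$
As $\TV(\mu_n^{\otimes k},Q_{n,k})=\frac12\E|\prod_i(1+G_i)-1|$, the bounds \eqref{eq:inputs} give
$$
 d_{n,k}=\frac12\E\Bigl|\sum_{i=1}^k\chi(V_i)\Bigr|+O\Bigl(\frac{k\log n}n\Bigr).
$$
The quantile function of $\tau_1$ is $(2t-1)/\sqrt{2t(1-t)}$. Hence $\chi(V_i)$ has the law of $2\tau_1/\sqrt{\pi n}$, and
\begin{equation}\label{eq:small}
 d_{n,k}=\frac{A_k}{\sqrt{\pi n}}+O\Bigl(\frac{k\log n}n\Bigr).
\end{equation}

To estimate $A_k$, truncate the $\tau_i$ at $\sqrt k$. The discarded parts contribute $O(\sqrt k)$, and the truncated variables have variance $(1+o(1))\log k$. The Lindeberg theorem and uniform integrability give $A_k\sim\sqrt{(2/\pi)k\log k}$.

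Finally, let $b=k\log(k+1)/n$. By passing to subsequences, we may assume that $b$ converges in $[0,\infty]$. If the limit is positive, then $\log k\sim\log n$ and the equivalent follows from \eqref{eq:profile}. If it is zero, then $A_k/\sqrt n\asymp\sqrt b$. The inequality $\log n\le2\log(k+1)+\log(1/b)$ shows that $k\log n/n=o(\sqrt b)$. So \eqref{eq:small} gives $d_{n,k}\sim A_k/\sqrt{\pi n}\sim2\Phi(A_k/\sqrt{2n})-1$.
\end{proof}

\end{document}
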